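\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{romexample}{Example}
\renewcommand{\theromexample}{\Roman{romexample}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qur}{\Q_p^{\mathrm{ur}}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Finiteness for Ramanujan-type series]{A finiteness theorem for Ramanujan-type series\\ in every higher weight}
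\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex multiplication produces infinitely many Ramanujan series for $1/\pi$ with algebraic argument. We prove that for every $k\geq 2$ and every hypergeometric type of series for $1/\pi^k$, only finitely many algebraic arguments, of whatever degree, give a motive with a Tate class. Under the period conjecture, each type therefore yields such series at only finitely many arguments.
\end{abstract}

\maketitle

\section{Introduction}

A Ramanujan-type series for $1/\pi^k$ is an identity
\begin{equation}\label{rama}
\sum_{n\geq 0}\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(1)_n^r}P(n)z^n=\frac{c}{\pi^k},\qquad r=2k+1,\quad P\in\overline{\Q}[n],\quad c,z\in\overline{\Q}^{\times}.
\end{equation}
Its \emph{type} $\alpha=(\alpha_1,\dots,\alpha_r)$ is a list of rational numbers in $(0,1)$ with $\prod_j(T-e^{2\pi i\alpha_j})\in\Z[T]$.

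For $k=1$ there are four types, and complex multiplication supplies infinitely many series of each \cite{BB}. The series with rational $z$ are the first members of these infinite families. For $k\geq2$ only a short list is known \cite{Gui,AG,CG}. Au \cite{Au} used Wilf-Zeilberger seeds to prove its convergent entries with $k=3,4$, for instance Cullen's
$$\sum_{n\geq0}\frac{(\frac12)_n^7(\frac14)_n(\frac34)_n}{(1)_n^9}\,\frac{43680n^4+20632n^3+4340n^2+466n+21}{2^{12n}}=\frac{2048}{\pi^4},$$
and he points to the evidence for a modular theory behind such formulas. One would like to know whether they, too, begin infinite families in which the degree of $z$ grows.

To a type and a number $z\neq0,1$ one attaches a hypergeometric motive $H_z$ of rank $r$ \cite{BCM,RRV}, which we normalize to have weight $0$. Call $z\in\overline{\Q}\setminus\{0,1\}$ a \emph{Tate point} if every $\ell$-adic realization of $H_z$ has a non-zero vector fixed by an open subgroup of the Galois group. This holds whenever $H_z$ contains a non-zero algebraic or absolute Hodge class. For $k=1$ the CM points are Tate points. For $k=2$, Demb\'el\'e, Panchishkin, Voight and Zudilin \cite{DPVZ} found the corresponding factor of the $L$-function numerically at Guillera's arguments.

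\begin{theorem}\label{main}
For every $k\geq2$, every type has only finitely many Tate points in $\overline{\Q}$.
\end{theorem}

\begin{corollary}\label{cor}
Assume Grothendieck's period conjecture, and fix a type with $k\geq2$. Then only finitely many algebraic $z$ with $0<|z|<1$ occur in identities \eqref{rama}. This remains true if the right side may be any non-zero element of the $\overline{\Q}$-algebra generated by $1/\pi$ and the colored multiple zeta values.
\end{corollary}

We prove a stronger, purely local statement. Call $z\in\overline{\Q}_p\setminus\{0,1\}$ a \emph{local Tate point} if the $p$-adic realization of $H_z$ has a non-zero vector fixed by an open subgroup of $\mathrm{Gal}(\overline{\Q}_p/\Q_p(z))$.

\begin{theorem}\label{local}
Let $k\geq2$, let $N$ be the largest denominator of the $\alpha_i$, and let $p$ be a prime with $N<p<2N$. If $N\geq4$, assume $p\neq2N-1$. Then there are only finitely many local Tate points in $\overline{\Q}_p$.
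\end{theorem}

Such a prime exists: take $3$ for $N=2$, take $5$ for $N=3$, and otherwise use Bertrand's postulate in the form $N<p<2N-2$. So Theorem \ref{local} implies Theorem \ref{main}.

For points of \emph{bounded} degree, Theorem \ref{main} follows from the open image theorem of Cadoret and Tamagawa \cite{CT}. That result also holds for $k=1$, so it does not distinguish $1/\pi$ from its powers. Without a degree bound, the statement is an instance, for Tate classes, of the Zilber--Pink conjecture. The theorems of Baldi, Klingler and Ullmo \cite{BKU} concern loci of positive dimension and leave isolated points aside. The $G$-function method, surveyed in \cite{An2}, bounds the height of such points in terms of their degree.

Our starting idea is to play all conjugates of a point against one Frobenius operator. It is due to Lawrence and Venkatesh \cite{LV}. Dogra and his collaborators \cite{Do,DP,DS} have combined $p$-adic arguments with functional transcendence to study unlikely intersections in tori and abelian varieties, building on Coleman's work on ramified torsion points \cite{Co}. Two further ingredients are needed here. Points with very few conjugates are controlled by a bound for the eigenspaces of Frobenius (Proposition \ref{eigen}), which holds because the Hasse invariant at our prime is linear. Highly ramified points are controlled by showing that their conjugates cluster.

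The two theorems are unconditional. The period conjecture is used only to pass from a numerical identity to a Tate class. We do not obtain an explicit list of the Tate points, nor do we bound $k$ or the number of types that have one.

Section 2 proves the central proposition, on multiple zeros of hypergeometric functions. Section 3 translates Tate classes into such zeros and computes Frobenius. Sections 4 and 5 treat the points away from, and near to, the boundary of their residue disc.

\section{The central proposition and two examples}

From now on $k\geq2$. Order the $\alpha_i$ increasingly, so that $\alpha_1=1/N$, $\alpha_{k+1}=1/2$ and $\alpha_i+\alpha_{r+1-i}=1$. Let $M$ be their least common denominator, and put
$$Q(x)=\prod_i(x+\alpha_i),\qquad\theta=z\frac{d}{dz},\qquad L=\theta^r-zQ(\theta),\qquad U=\PP^1\setminus\{0,1,\infty\}.$$
A \emph{solution} always means a solution of $Ly=0$.

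Write $\prod_j(T-e^{2\pi i\alpha_j})/(T-1)^r=\prod_i(T^{A_i}-1)/\prod_j(T^{B_j}-1)$ with no $A_i$ equal to a $B_j$. All $A_i,B_j$ divide $M$. The motive $H_z$ is a Tate twist of a summand of the middle cohomology of a compactification of
\begin{equation}\label{variety}
\sum x_i=\sum y_j,\qquad z\prod(x_i/A_i)^{A_i}=\prod(y_j/B_j)^{B_j},
\end{equation}
where $x_i,y_j$ are non-zero homogeneous coordinates \cite{BCM,RRV}. We use two standard facts.
\begin{itemize}
\item The family $H$ over $U$ has a non-degenerate symmetric pairing. Its de Rham bundle has a section $\eta$ over $\Q$ with $L\eta=0$, such that $\eta,\theta\eta,\dots,\theta^i\eta$ is a basis of $\Fil^{k-i}$ for $0\leq i\leq2k$. (See \cite{Fe,RRV} for the Hodge numbers; $\eta$ corresponds to the top form in Euler's integral.)
\item The monodromy group of $L$ is Zariski dense in $\mathrm{O}_r$ \cite{BH}.
\end{itemize}
The map $v\mapsto y=\langle v,\eta\rangle$ identifies horizontal sections with solutions. As $\Fil^0=(\Fil^1)^\perp$,
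\begin{equation}\label{fil}
v(z)\in\Fil^0\iff y\text{ vanishes to order at least }k\text{ at }z.
\end{equation}

If $N=2$, then all $\alpha_i$ equal $1/2$, and $y(z)\mapsto z^{-1/2}y(1/z)$ preserves solutions. We therefore call two numbers or functions $z,z'$ \emph{equivalent} if $z=z'$, or if $N=2$ and $zz'=1$.

\begin{proposition}\label{central}
Let $z_1,\dots,z_d\in\C_p[[s]]$ be non-constant and pairwise inequivalent, with $z_i(0)\neq0,1$. Let $E$ be a vector space over $\C_p$ with
\begin{equation}\label{threshold}
\dim E\leq1+d(k-1),
\end{equation}
and let $T_i$ be an injective linear map from $E$ to the space of solutions at $z_i(0)$. Then the linear map
$$E\otimes\C_p((s))\to\C_p((s))^{dk},\qquad y\otimes1\mapsto\big((\theta^mT_iy)(z_i(s))\big)_{1\leq i\leq d,\ 0\leq m<k}$$
is injective.
\end{proposition}

We first show that $L$ has no other symmetries.

\begin{lemma}\label{corr}
Let $a,b$ be non-constant meromorphic functions on a compact Riemann surface. If the local systems $a^*H$ and $b^*H$ are isomorphic outside a finite set, then $a$ and $b$ are equivalent.
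\end{lemma}

\begin{proof}
Both local systems are irreducible, so the isomorphism respects the Hodge filtrations \cite[1.13]{De}, and in particular the lines spanned by $\eta$. Hence the spaces of functions $y\circ a$ and $y\circ b$, with $y$ a solution, differ by a common factor $\mu$.

At a zero of $a$ the local monodromy is a single unipotent Jordan block. So either $b$ vanishes there, or $b$ has a pole and all $\alpha_i$ coincide. In the latter case $N=2$, and we replace $b$ by $1/b$. Put $\kappa=\ord a/\ord b$ at this common zero.

A basis of solutions at $0$ is given by the coefficients of
$$z^\varepsilon f(\varepsilon,z)\bmod\varepsilon^r,\qquad f(\varepsilon,z)=1+\frac{Q(\varepsilon)}{(1+\varepsilon)^r}z+\cdots.$$
Thus $\mu a^\varepsilon f(\varepsilon,a)$ and $b^{\kappa\varepsilon}f(\kappa\varepsilon,b)$ give two bases of one space. Local monodromy multiplies both by $e^{2\pi i\varepsilon\ord a}$, so they differ by a unit of $\C[\varepsilon]/\varepsilon^r$. Let $F_m(z)$ be the coefficient of $\varepsilon^m$ in $\log f(\varepsilon,z)$. Taking logarithms gives
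$$F_m(a)=\kappa^mF_m(b),\qquad2\leq m\leq2k.$$
If $F_m'(0)\neq0$ for one of these $m$, then $\kappa=1$ and $a=b$. Otherwise
$$Q(\varepsilon)=(c_0+c_1\varepsilon)(1+\varepsilon)^r+(c_2+c_3\varepsilon)\varepsilon^r$$
with real $c_i$. Then $Q(\varepsilon)/(1+\varepsilon)^{r+1}$ is a combination of $1,w,w^r,w^{r+1}$, where $w=-\varepsilon/(1+\varepsilon)$. By Descartes' rule it has at most three positive zeros, counted with multiplicity. But $Q$ has $r\geq5$ zeros in $(-1,0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{central}]
We use this case of the Ax--Schanuel theorem \cite[Theorem A]{BCFN}. \emph{Let $\mathcal G$ be a semisimple group, and consider a flat algebraic principal $\mathcal G$-bundle with Galois group $\mathcal G$. If an analytic arc in a horizontal leaf lies in an algebraic subvariety of dimension at most $\dim\mathcal G$, then its projection to the base lies in an irreducible subvariety over which the Galois group is smaller than $\mathcal G$.}

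Suppose the map is not injective, and identify $\C_p$ with $\C$. The drop in rank is a complex analytic condition on $(z_1,\dots,z_d)$. By Artin approximation we may assume that the $z_i(s)$ converge.

Let $G=\mathrm{O}_r/\{\pm1\}\cong\mathrm{SO}_r$, and let $\mathcal P\to U$ be the flat $G$-bundle of orthonormal frames of $H$ up to sign. Choose an orthonormal basis of solutions at each $z_i(0)$. This lifts our arc to a horizontal leaf of $\mathcal P^d$ and turns $T_i$ into an embedding $E\to\C^r$. By \eqref{fil}, the lifted arc lies in the closed subvariety $V$ of those frames $(e_1,\dots,e_d)$ for which some $y\in\PP(E)$ satisfies $e_i(T_iy)\in\Fil^0$ for all $i$.

The group $G$ has two orbits on $\PP^{2k}$, a quadric and its complement. The subspace $\PP(\Fil^0)$ has dimension $k$ and meets the quadric in $\PP(\Fil^1)$, of dimension $k-1$. So it has codimension $k$ in each orbit, and
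$$\dim V\leq(\dim E-1)+d(1+\dim G-k)\leq\dim G^d.$$
Hence the arc lies in an irreducible subvariety $X\subset U^d$ whose Galois group is a proper subgroup of $G^d$. This subgroup surjects onto each factor, since no $z_i$ is constant. The group $G$ is simple and has no outer automorphisms. By Goursat's lemma, the projection to some pair $(i,j)$ of factors is the graph of an inner automorphism. Then $(z_i,z_j)$ maps $X$ to a curve, and on a finite cover of that curve $z_i^*H\cong z_j^*H$. This contradicts Lemma \ref{corr}.
\end{proof}

\begin{romexample}\label{four}
Take $d=4$ and let $E$ be the whole space of solutions. Condition \eqref{threshold} reads $2k+1\leq4k-3$, which is exactly $k\geq2$. So the proposition applies to any point with four inequivalent conjugates. With fewer conjugates we shall have to shrink $E$.
\end{romexample}

\begin{romexample}
For $k=1$, no value of $d$ satisfies \eqref{threshold} for the whole space of solutions. Lemma \ref{corr} fails as well, because of Hecke correspondences. This is where the infinite families for $1/\pi$ escape the argument.
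\end{romexample}

\section{Tate classes and Frobenius}

\subsection{From identities to Tate classes}
The period conjecture says that the Betti--de Rham comparison isomorphism of a motive over $\overline\Q$ is a generic point of the torsor of such isomorphisms under the motivic Galois group \cite{An1,HM}.

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{main}]
The left side of \eqref{rama} is a period of a Tate twist of $H_z$. Up to an algebraic factor and a power of $2\pi i$, it pairs $P(\theta)\eta$ with the cycle invariant around $z=0$. The right side is a non-zero period of a mixed Tate motive $H'$. By the conjecture, the equality holds on the whole torsor. So this twist of $H_z$ and the motive $H'$ have a non-zero matrix coefficient in common, and hence a common simple constituent. Since $H_z$ is semisimple of weight $0$, it contains the trivial motive. Thus $z$ is a Tate point.
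\end{proof}

\subsection{A source of multiple zeros}
Fix $p$ as in Theorem \ref{local}. It is odd and prime to $M$. Let $v$ now denote the valuation with $v(p)=1$, and $\sigma$ the Frobenius automorphism of $\Qur$. An element of $\mathrm{Gal}(\overline\Q_p/\Q_p)$ has \emph{degree} $a$ if it acts on $\Qur$ as $\sigma^a$.

The residue discs $\Delta_\omega$ of $\PP^1(\C_p)$ are indexed by their centres $\omega$, which are $0$, $\infty$ and the roots of unity of order prime to $p$. We parametrize $\Delta_\omega$ by $|t|<1$:
$$z=t^M\ \ (\omega=0),\qquad z=1+t^2\ \ (\omega=1),\qquad z=t^{-M}\ \ (\omega=\infty),\qquad z=\omega(1+t)\ \ \text{otherwise}.$$
Let $\Sol_\omega$ be the space of solutions in $\C_p[[t]]$. If $y\in\Sol_\omega$ has coefficients in $\Qur$, applying $\sigma$ to them gives $y^\sigma\in\Sol_{\omega^p}$. The next statement collects what we need from $p$-adic Hodge theory.

\begin{proposition}\label{hodge}
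The de Rham bundle of $H$ underlies an overconvergent $F$-isocrystal on $U_{\F_p}$, whose Frobenius respects the pairing. The elements of $\Sol_\omega$ converge for $|t|<1$, and Frobenius induces linear bijections $\varphi:\Sol_{\omega^p}\to\Sol_\omega$ commuting with $\sigma$.

A point $z\in U(\overline\Q_p)\cap\Delta_\omega$ with parameter $t$ is a local Tate point if and only if some non-zero $y\in\Sol_\omega$, with coefficients in $\Qur$, satisfies
\begin{equation}\label{tate}
\varphi(y^\sigma)=y,\qquad y\text{ vanishes to order at least }k\text{ at }t.
\end{equation}
This \emph{Tate solution} $y$ is unique up to a factor in $\Q_p^\times$.
\end{proposition}

\begin{proof}
The variety \eqref{variety} is a hypersurface in a torus. Its monomials form a circuit, whose simplices have volumes $A_i,B_j$ \cite[\S3]{RRV}, all prime to $p$. Over $\Z_p$, its closure in a smooth projective toric variety adapted to the Newton polytope is therefore smooth over $U$, and acquires one ordinary double point at $z=1$. At $0$ and $\infty$ it has the toric degenerations given by the two triangulations of the circuit. After blowing up the double point, we get a proper log smooth model with reduced fibres over each $t$-disc.

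Relative log crystalline cohomology gives the $F$-isocrystal, and its Frobenius forces convergence on the discs. We now apply the crystalline and semistable comparison theorems \cite{Fa,HK,Ts,Ni}. They identify $D_{\mathrm{pst}}(H_z)$ with the space of solutions in $\Qur[[t]][\log t]$. Frobenius acts by $y\mapsto\varphi(y^\sigma)$, the monodromy operator is a non-zero multiple of $\partial/\partial\log t$, and the comparison with de Rham cohomology is evaluation at $t$. Vectors fixed by an open subgroup correspond to elements fixed by Frobenius, killed by monodromy and lying in $\Fil^0$. By \eqref{fil} this is \eqref{tate}. Uniqueness holds because the Hodge--Tate weight $0$ has multiplicity one.
\end{proof}

We record how Tate solutions transform. If $g$ has degree $a\geq0$, then
\begin{equation}\label{conj}
\text{the Tate solution at }g(t)\text{ is }y^{\sigma^a}=\varphi^{-a}y.
\end{equation}
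A deck transformation of $t\mapsto z$ also takes Tate solutions to Tate solutions.

Since $L$ is irreducible and Fuchsian with rational exponents, every horizontal endomorphism of the overconvergent isocrystal is algebraic \cite{Ba}, hence scalar. So its Frobenius is unique up to a scalar; compare \cite{Dw}. Suppose $N=2$ and $\omega\neq0,\infty$, and define
$$\iota:\Sol_\omega\to\Sol_{1/\omega},\qquad(\iota y)(z)=(\omega z)^{-1/2}y(1/z).$$
This comes from an isomorphism between the pull-back of $H$ by $z\mapsto1/z$ and a quadratic twist of $H$. By uniqueness and orthogonality, that isomorphism respects Frobenius up to sign. So on each disc $\iota\varphi$ and $\varphi\iota$ differ by a root of unity of order prime to $p$. Such a factor is removed from \eqref{tate} by rescaling $y$. Hence $\iota$ takes the Tate solution at $z$ to a multiple of a Tate solution at $1/z$.

\subsection{Computing Frobenius}
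Formulas for hypergeometric Frobenius structures in terms of Morita's $\Gamma_p$ go back to Dwork; see \cite{Ke}. We need a version that exhibits integrality even when $p<r$, so we derive it.

For an integer $n\geq0$ and $x\in p\Z_p$, the quotient $\Gamma_p(x+n)/\Gamma_p(x)$ is a polynomial in $\Z[x]$ with unit constant term. By continuity and the compactness of $\Z_p[[x]]$, for every $n\in\Z_p$ it is given by a unit of $\Z_p[[x]]$. Put $m_i=\lfloor p\alpha_i\rfloor$ and
$$g_j(x)=\frac{\prod_i\Gamma_p(x+\alpha_i+j)}{\Gamma_p(x+1+j)^r}\prod_{i:\,m_i<j}(x+p\alpha_i)\in\Z_p[[x]],\qquad0\leq j<p.$$
The map $\beta\mapsto\beta^\flat=p\beta-\lfloor p\beta\rfloor$ permutes the list $\alpha$. The number $\alpha_i^\flat+j$ is a non-unit only for $j=m_i$, when it equals $p\alpha_i$. So the functional equation of $\Gamma_p$ gives
\begin{equation}\label{rec}
Q(x+j)g_j(x)=\begin{cases}(x+j+1)^rg_{j+1}(x),&j<p-1,\\ p^rQ(x/p)\,g_0(x+p),&j=p-1.\end{cases}
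\end{equation}
Define
$$(\psi y)(z)=\sum_{j=0}^{p-1}z^j\,\big(g_j(p\theta)y\big)(z^p).$$
This converges if $y$ is analytic on a disc around $z^p$ of radius greater than $|pz^p|$.

\begin{lemma}\label{frob}
There is a constant $c$ with $|c|=1$ such that $\psi=cp^k\varphi$ on a strict neighbourhood of the affinoid $|z|=|z-1|=1$. The disc $\Delta_0$ contains no local Tate point.
\end{lemma}

\begin{proof}
By \eqref{rec} the sum $L\psi y$ telescopes to $p^r(g_0(p\theta)Ly)(z^p)$, so $\psi$ preserves solutions. Modulo $L$, the operator $\theta^n$ is a combination of $1,\dots,\theta^{2k}$ whose coefficients are polynomials of degree at most $n$ in $1/(1-z)$ over $\Z_p$. So $\psi$ is given by a matrix that is analytic for $|1-z^p|>|p|$, $z\neq\infty$. By uniqueness, $\psi$ is a scalar multiple of $\varphi$.

The space $\Sol_0$ is a line, on which $\psi$ acts by the unit $g_0(0)$. If $\varphi$ acts on it by $\lambda$, then its eigenvalues on all solutions at $0$, logarithms included, are $\lambda,p\lambda,\dots,p^{2k}\lambda$. Orthogonality gives $v(\lambda)=-k$. This shows $|c|=1$ and rules out \eqref{tate} on $\Delta_0$.
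\end{proof}

Modulo $p$ the $g_j$ become simple. Put
$$h(x)=\prod_i\ \prod_{m_i<l<p}(x-l)\in\F_p[x].$$
Then $h(x+1)/h(x)=Q(x)/(x+1)^r$ and $h(0)\neq0$. By \eqref{rec} there is a unit $u\in\F_p[[x]]$ with
\begin{equation}\label{modp}
g_j(x)\equiv u(x)h(x+j)\pmod p.
\end{equation}
Symmetry of $\alpha$ gives $\deg h=r(p-1)/2$. Our choice of $p$ gives $\min m_i=\lfloor p/N\rfloor=1$, and so
\begin{equation}\label{hasse}
h(0)h(1)\neq0,\qquad h(2)=\dots=h(p-1)=0.
\end{equation}
In other words, the Hasse invariant $\sum_jg_j(0)z^j\bmod p$ is linear.

\subsection{Eigenspaces of Frobenius}

\begin{definition}
A \emph{return map of length $f\geq1$} at $\omega$ is an automorphism $\varphi^fJ$ of $\Sol_\omega$. Here $J:\Sol_\omega\to\Sol_{\omega^{p^f}}$ is a deck transformation (possibly trivial) or, when $\iota$ is defined, $\iota$ composed with a deck transformation.
\end{definition}

The following bound matches \eqref{threshold} exactly. Its proof is in the spirit of Mazur's comparison of Frobenius with the Hodge filtration \cite{Ma}.

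\begin{proposition}\label{eigen}
Let $\omega\neq0$. Every eigenspace of a return map of length $f$ at $\omega$, for an eigenvalue of absolute value $1$, has dimension at most $1+f(k-1)$.
\end{proposition}

\begin{proof}
\emph{The case $\omega\neq1,\infty$.} For use in the next case, we allow $\omega=1$ too, and work with the space $\Hol_\omega$ of solutions analytic in $z$ on $\Delta_\omega$. It equals $\Sol_\omega$ unless $\omega=1$. By analytic continuation, $\psi=cp^k\varphi$ holds on these spaces.

View $y\in\Hol_\omega$ as the functional $R\mapsto(R(\theta)y)(\omega)$ on polynomials $R(x)$. The numbers $\theta^ny(\omega)$ tend to $0$; let $\|y\|$ be the largest of their absolute values. If $\|y\|\leq1$, then $y$ reduces to a functional $\bar y$ on $\overline\F_p[x]$. For $y\in\Hol_{\omega^p}$,
$$(R(\theta)\psi y)(\omega)=\sum_{n\geq0}p^n\theta^ny(\omega^p)\,\ell_n(R),\qquad\text{where}\quad\sum_n\ell_n(R)x^n=\sum_j\omega^jR(x+j)g_j(x).$$
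Since $g_0$ is a unit, the Chinese remainder theorem shows that the reductions $\bar\ell_n$ are linearly independent. So if $y$ and $y'=p^{-k}\psi y$ both have norm at most $1$, then all $p^{n-k}\theta^ny(\omega^p)$ are integral, and
\begin{equation}\label{step}
\bar y\text{ kills the polynomials of degree}<k,\qquad\bar y'\in\bar y(x^k)\,\bar\ell_k+\langle\bar\ell_0,\dots,\bar\ell_{k-1}\rangle.
\end{equation}
Let $W_\omega$ consist of the elements of $\langle\bar\ell_0,\dots,\bar\ell_{k-1}\rangle$ that kill the polynomials of degree $<k$. By \eqref{modp} and \eqref{hasse}, $\bar\ell_0(x-1)\neq0$. As $k\geq2$, we get $\dim W_\omega\leq k-1$.

Let $E\subset\Hol_\omega$ be the eigenspace. For $y\in E$ put $y_0=Jy$ and $y_i=p^{-k}\psi y_{i-1}$, so that $y_f$ is a fixed unit times $y$. Write $W_i$ for the space $W$ belonging to the disc of $y_i$. As $y$ runs over the elements of $E$ with all $\|y_i\|\leq1$, the tuples $(\bar y_1,\dots,\bar y_f)$ form an $\overline\F_p$-space of dimension $\dim E$.

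On functionals, $J$ acts trivially or by the substitution $x\mapsto-x-1/2$, which preserves norms and degrees. So by \eqref{step} every $\bar y_i$, including $\bar y_f$, kills the polynomials of degree $<k$. Again by \eqref{step}, the number $\bar y_{i-1}(x^k)$ determines $\bar y_i$ up to $W_i$. Starting from the single number $\bar y_0(x^k)$, we find $\dim E\leq1+f(k-1)$.

\smallskip
\emph{The case $\omega=1$.} Here $\Sol_1$ is the sum of $\Hol_1$ and the line of solutions odd in $t$. Return maps preserve both, so we must improve the bound on $\Hol_1$ to $f(k-1)$.

Summing over translates by $\F_p$ lowers the degree of a polynomial by at least $p-1$. If $\deg R\leq k$, then $\sum_j(Rh)(x+j)$ has degree at most
$$k+\frac{(2k+1)(p-1)}2-(p-1)<kp.$$
It is thus a polynomial of degree $<k$ in $x^p-x$. The series $u(x)(x^p-x)^i$ with $i<k$, together with $x^k$, form a basis of $\overline\F_p[x]/x^{k+1}$. Let $\ell(R)$ be the last coordinate of $\sum_n\bar\ell_n(R)x^n$ in this basis. Then $\ell\in\bar\ell_k+\langle\bar\ell_0,\dots,\bar\ell_{k-1}\rangle$, and $\ell$ kills the polynomials of degree $\leq k$.

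Hence $\gamma_i=\bar y_i-\bar y_{i-1}(x^k)\ell$ lies in $W_i$. If all $\gamma_i$ vanish, then $\bar y_1,\dots,\bar y_f$ kill the polynomials of degree $\leq k$. So does $\bar y_0$, and therefore all $\bar y_i$ are zero. The tuple is thus determined by $(\gamma_1,\dots,\gamma_f)$, as required.

\smallskip
\emph{The case $\omega=\infty$.} A basis of $\Sol_\infty$ is $y_\beta=z^{-\beta}(1+O(1/z))$, where $\beta$ runs over the distinct values in $\alpha$. Comparing coefficients gives $\psi y_\beta=c_\beta y_{\beta^\flat}$, with $c_\beta=g_m(-p\beta)$ and $m=\lfloor p\beta\rfloor$. Put
$$n(\beta)=\#\{i:\alpha_i<\beta\},\qquad s(\beta)=\sum_{\alpha_i<\beta}v(\beta-\alpha_i).$$
The difference $\beta^\flat-\alpha_i^\flat$ is a unit unless $m_i=m$, when it equals $p(\beta-\alpha_i)$. Therefore
$$v(c_\beta)+s(\beta^\flat)=\sum_{m_i<m}\big(1+v(\beta-\alpha_i)\big)+\sum_{m_i=m,\ \alpha_i<\beta}\big(1+v(\beta-\alpha_i)\big)=n(\beta)+s(\beta).$$
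So $v(c_\beta)$ and $n(\beta)$ have the same average on each orbit of $\beta\mapsto\beta^\flat$. Call an orbit \emph{balanced} if this average is $k$. A return map is a monomial matrix in our basis. Only balanced orbits contribute eigenvalues of absolute value $1$, and each contributes at most $f$ to the dimension of an eigenspace.

The orbit $\{1/2\}$ contributes at most $1$. It remains to show that at most $k-1$ other orbits are balanced. There are at most $2k$ values $\beta\neq1/2$. None has $n(\beta)=k$, so a balanced orbit among them has at least two elements. If there were $k$ such orbits, then the $\alpha_i$ would be distinct and $\beta^\flat=1-\beta$ for all $\beta$. The first property forces $N\geq4$ and the second $p\equiv-1\pmod N$. We excluded this.
\end{proof}

\begin{remark}
The congruence condition is needed in this count. For the type $(\frac18,\frac38,\frac12,\frac58,\frac78)$ and the prime $7$, there are $k=2$ balanced orbits besides $\{\frac12\}$. Guillera's argument $7^{-4}$ lies in the disc at infinity for that prime. For this type our proof uses $p=11$ or $13$.
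\end{remark}

\section{Points away from the boundary}

We apply Proposition \ref{central} to three kinds of affinoids of tuples $(z_1,\dots,z_d)$. Fix a rational number $\tau>0$.
\begin{itemize}
\item[(A)] The polydisc $v(t_i)\geq\tau$ of parameters in fixed discs $\Delta_{\omega_i}$. The space $E$ satisfies \eqref{threshold}, and $T_i:E\to\Sol_{\omega_i}$ are fixed injections.
\item[(B)] The $4$-tuples with $|z_1|=|z_1-1|=1$ and $v(z_{i+1}-z_i^p)\geq\tau$. Here $E$ is the space of all solutions at $z_1$, and $T_i=\varphi^{1-i}$.
\item[(C)] The $4$-tuples with $|v(z_1)|\leq\delta$, $v(z_1-1)\leq\delta$ and $v(z_i/z_1-1)\geq\tau$, where $\delta>0$ is rational and small enough in terms of $\tau$. Here $E$ is the space of all solutions at $z_1$, and $T_i$ is analytic continuation.
\end{itemize}
In (B) and (C), condition \eqref{threshold} holds by Example \ref{four}. Call a tuple \emph{special} if the $z_i$ are pairwise inequivalent points of $U$ and, for some non-zero $y\in E$, each $T_iy$ vanishes to order at least $k$ at the $i$-th point.

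\begin{lemma}\label{affinoid}
For each of these affinoids there is a finite set $\Sigma$ such that every special tuple has a coordinate in $\Sigma$. In particular, only finitely many $z\in\overline\Q_p$ admit a special tuple made of conjugates of $z$ over $\Q_p$.
\end{lemma}

\begin{proof}
The vanishing condition says that a matrix of analytic functions has a non-zero kernel. This is clear in (A). In (B) and (C), use initial values at $z_1$ as coordinates on $E$. The matrix is then built from the Frobenius matrix and the Taylor isomorphism of an overconvergent $F$-isocrystal, which are analytic on these regions.

So the condition defines a closed analytic subset, with finitely many irreducible components. Consider a component containing a special tuple, and suppose no $z_i$ is constant on it. It has a smooth point where the $z_i$ are inequivalent points of $U$ and all $dz_i\neq0$. A general formal arc through this point contradicts Proposition \ref{central}. Hence some $z_i$ is constant on the component, and we put its value in $\Sigma$.
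\end{proof}

\begin{proposition}\label{inner}
For each rational $\tau>0$, only finitely many local Tate points have $v(t)\geq\tau$.
\end{proposition}

\begin{proof}
Let $z\in\Delta_\omega$ be such a point, with Tate solution $y$. Let $g$ be a Galois element of degree $1$. If $\omega,\omega^p,\omega^{p^2},\omega^{p^3}$ are pairwise inequivalent, then \eqref{conj} shows that $(z,gz,g^2z,g^3z)$ is a special tuple of kind (B). By Lemma \ref{affinoid} this happens for finitely many $z$. Only finitely many $\omega$ remain, so we fix one. It is not $0$, by Lemma \ref{frob}.

Let $D$ be the number of equivalence classes of conjugates of $z$, and $f\leq D$ the number of orbits of inertia on these classes. The element $g$ permutes these orbits cyclically. So for $d=\min(D,4)$ we can choose inequivalent conjugates $g_1z,\dots,g_dz$ with $g_i$ of degree $a_i\in\{0,1,2,3\}$. Put $T_i=\varphi^{-a_i}$.

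If $d=4$, let $E=\Sol_\omega$. If $d\leq3$, choose a Galois element of degree $f$ that fixes the class of $z$. By \eqref{conj} and the uniqueness of Tate solutions,
$$\varphi^{-f}y=y^{\sigma^f}=\lambda Jy$$
for a return map $\varphi^fJ$ and a scalar $\lambda$. Both $\sigma$ and $J$ preserve the supremum norm on $v(t)\geq\tau$, so $|\lambda|=1$. Let $E$ be the eigenspace of $\varphi^fJ$ containing $y$. Proposition \ref{eigen} gives $\dim E\leq1+f(k-1)\leq1+d(k-1)$.

In both cases $(g_1t,\dots,g_dt)$ is a special tuple of kind (A). There are finitely many possibilities for $d$, the $a_i$ and $E$. Lemma \ref{affinoid} finishes the proof.
\end{proof}

\section{Points near the boundary}

Let $z\in\Delta_\omega$ with $\omega\neq0$. Define its \emph{depth} $\delta(z)$ to be $v(z/\omega-1)$ if $\omega\neq\infty$, and $-v(z)$ if $\omega=\infty$. It equals $v(t)$, $2v(t)$ or $Mv(t)$. For small depth, $\delta(z^p)=p\delta(z)$.

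By Lemma \ref{frob} and \eqref{tate}, near a point $z$ of small depth each branch of a Tate solution $y$ satisfies
\begin{equation}\label{feq}
cp^ky=\psi(y^\sigma)
\end{equation}
for a suitable branch of $y^\sigma$ near $z^p$. In this section ``small'' is uniform in $\omega$ and $y$.

\begin{lemma}\label{count}
For small $\varepsilon>0$, a Tate solution has at most $(2k+2)/\varepsilon$ zeros with $v(t)\geq\varepsilon$.
\end{lemma}

\begin{proof}
For $y=\sum c_nt^n$ put $V(\varepsilon)=\min_n(v(c_n)+n\varepsilon)$. This function is the same for $y^\sigma$. It is concave, and its left slope at $\varepsilon$ is the number $\nu$ of zeros in question. On a circle of small depth, $p\theta$ has norm less than $1$, and $v(z^j)\geq-1$ for $j<p$. So \eqref{feq} gives $V(\varepsilon/p)\geq V(\varepsilon)-k-1$. By concavity, $\nu\,(1-1/p)\,\varepsilon\leq k+1$.
\end{proof}

\begin{lemma}\label{push}
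If a branch of a Tate solution $y$ vanishes at a point $z$ of small depth, then a branch of $y^\sigma$ vanishes at a point $z'$ with $v(z'/z^p-1)\geq1/2$.
\end{lemma}

\begin{proof}
Put $\delta=\delta(z)$. The branch of $y^\sigma$ in \eqref{feq} is analytic on the closed disc $v(z'/z^p-1)\geq1/2$. Suppose it has no zero there. Its absolute value is then constant, and Cauchy's estimate gives $v\big(p^n\theta^ny^\sigma(z^p)/y^\sigma(z^p)\big)\geq n/2$. Hence, up to terms of valuation at least $1/2-p\delta$,
$$0=\frac{\psi(y^\sigma)(z)}{y^\sigma(z^p)}\equiv\sum_jg_j(0)z^j\equiv g_1(0)(z-\omega_0).$$
The last step uses \eqref{modp} and \eqref{hasse}; here $g_1(0)$ is a unit and $\omega_0^{p-1}=1$. But $v(z-\omega_0)\leq\delta$, which is a contradiction for small $\delta$.
\end{proof}

Frobenius thus pushes zeros inwards, where there are fewer of them. This forces the conjugates of a ramified point to cluster.

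\begin{proposition}\label{outer}
There is $\varepsilon_0>0$ such that only finitely many local Tate points have $v(t)<\varepsilon_0$.
\end{proposition}

\begin{proof}
Fix $j$ with $p^j\geq7M(2k+2)$, and put $\tau=1/(2p^j)$. Let $z$ be a local Tate point with Tate solution $y$, and suppose that $\varepsilon=v(t)$ is small in terms of $j$.

The parameter $t$ has at least $1/\varepsilon$ conjugates $t_i$ over $\Qur$. Each is a zero of $y$ of order at least $k$. Let $z_i$ be the corresponding points. The series $y^\sigma,y^{\sigma^2},\dots$ are again Tate solutions, so we may apply Lemma \ref{push} $j$ times. For each $i$ we obtain a zero of $y^{\sigma^j}$ at a point $z_i'$ with
$$v\big(z_i'/z_i^{p^j}-1\big)\geq1/2.$$
Its parameter has valuation $p^j\varepsilon$. By Lemma \ref{count} there are at most $(2k+2)/(p^j\varepsilon)$ such zeros. So one of them comes from at least $7M$ indices $i$.

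For two of these indices, $x=z_i/z_l$ satisfies $v(x^{p^j}-1)\geq1/2$. Since $(x-1)^{p^j}\equiv x^{p^j}-1\pmod p$, we get $v(x-1)\geq\tau$. So these $z_i$ lie in one disc $v(z/z_l-1)\geq\tau$. For small $\varepsilon$, its preimage in the $t$-disc consists of at most $M$ discs, each mapped isomorphically onto it. One of them contains seven of the $t_i$.

This gives seven distinct conjugates of $z$, at which a single branch of $y$ vanishes to order at least $k$. Four of them are pairwise inequivalent. For small $\varepsilon$ they form a special tuple in one fixed affinoid of kind (C), and Lemma \ref{affinoid} applies.
\end{proof}

Propositions \ref{inner} and \ref{outer} together prove Theorem \ref{local}, and with it Theorem \ref{main} and Corollary \ref{cor}.

\end{document}
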